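\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\done}{\hfill $\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Formula for the Dual of the Coulter-Matthews Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual of a weakly regular bent function is again bent, but it is often hard to write down. For the Coulter-Matthews function $Tr(ax^{(3^k+1)/2})$ over $\F_{3^n}$, where $k$ is odd, $\gcd(n,k)=1$ and $a\neq0$, Hu, Yang and Tang expressed the dual as a sum of a Fibonacci number of trace terms. Their proof rests on Stickelberger's theorem and a long analysis of ternary digits. We give a short, self-contained proof, which needs only a binomial expansion, a single ternary carry and Parseval's identity. It uses no Gauss sums, and it proves bentness and weak regularity at the same time as the formula. As a byproduct, we evaluate the integer whose parity decides between the two cases of the formula, which was left open.
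\end{abstract}

\section{Introduction}\label{sec_intro}

Bent functions go back to Dillon \cite{Dillon72} and Rothaus \cite{Rothaus76}, who studied the Boolean functions lying as far as possible from the affine ones. Kumar, Scholtz and Welch \cite{KSW85} carried the notion over to larger alphabets. The book \cite{Mesnager16} surveys both theories and their applications. Only the ternary case concerns us here.

Let $q=3^n$, let $\omega=(-1+\sqrt{-3})/2$, and write $Tr$ for the trace from $\F_q$ to $\F_3$. A function $f:\F_q\to\F_3$ has the Walsh transform
$$\widehat f(\lambda)=\sum_{x\in\F_q}\omega^{f(x)-Tr(\lambda x)},\qquad \lambda\in\F_q,$$
which satisfies Parseval's identity $\sum_\lambda|\widehat f(\lambda)|^2=q^2$. One calls $f$ bent when $|\widehat f(\lambda)|^2=q$ for every $\lambda$. It is weakly regular with dual $g:\F_q\to\F_3$ when, in addition, $\widehat f(\lambda)\omega^{-g(\lambda)}$ does not depend on $\lambda$.

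Take $d=(3^k+1)/2$, where $k$ is odd and prime to $n$. The bentness of $Tr(ax^d)$ for $a\neq0$ is a 1997 result of Coulter and Matthews \cite{CM97}. Helleseth and Kholosha \cite{HK06} raised the question of weak regularity in 2006. Hou \cite{Hou08} answered it in two cases, and Helleseth {\em et al.} \cite{HHKWX09} answered it in general, using work of Feng and Luo \cite{FL07}. In 2017, Hu, Zhang and Shao \cite{HZS17} adapted a method of Gong {\em et al.} \cite{GHHK12}, based on Stickelberger's theorem, to write the dual as a sum over those $j$ for which the ternary weights of $j$ and $-jd$ add up to $n+1$. Hu, Yang and Tang \cite[Theorem 6]{HYT17} then listed these $j$ and obtained an explicit formula. Their argument splits the $j$ into two families and passes through seventeen lemmas, three of them taken from \cite{HZS17}. We know of no other proof.

In this paper, we prove that formula in full without using any of these results. We expand $\widehat f(\lambda)$ in powers of $\omega-1$ and collect the exponents of $a$ and $\lambda$ in a single vector $e$, whose entries may exceed 2. In the terms that determine the dual, $e$ has only one possible shape up to rotation: one entry is 5, one is 1, and the rest are 2. The index set and the signs of the formula can both be read off from this shape. The shape also shows that no denominator is divisible by 3, and so the multinomial theorem can take the place of Stickelberger's theorem.

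Several ingredients are borrowed. Finding a dual from two terms of a $3$-adic expansion is the strategy of \cite{GHHK12,HZS17}. Doubling the exponents, and following the parity of the digits in steps of $k$, are ideas from \cite{HZS17,HYT17}. Our expansion is a specialization of the $T$-adic exponential sum of Liu and Wan \cite{LW09}, and Wilson \cite{Wilson06} used polynomial approximation in a similar way to give elementary proofs of divisibility theorems. The use of Parseval's identity is modeled on Hou's valuation criterion for ternary bent functions \cite{Hou04}.

Section \ref{sec_pre} fixes the notation and recalls two standard tools. The proof is in Section \ref{sec_general}. Section \ref{sec_special} recovers the special cases treated in \cite{HYT17}, and Section \ref{sec_con} contains some closing comments.

\section{Preliminaries}\label{sec_pre}

Throughout, $n\geq2$, $q=3^n$, $k$ is a positive odd integer prime to $n$, and $d=(3^k+1)/2$. Note that $d$ is even. The integers $w$ and $\kappa$ are defined by
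$$wk=1+\kappa n,\qquad 0<w<n.$$
We write $\eta$ for the quadratic character of $\F_q$, and $F_1=F_2=1$, $F_3=2,\dots$ for the Fibonacci numbers.

\subsection{Ternary Carries}

A {\em vector} is an $n$-tuple $e=(e_0,\dots,e_{n-1})$ of nonnegative integers, with subscripts read modulo $n$. Put
$$|e|=\sum_{i=0}^{n-1}e_i,\qquad [e]=\sum_{i=0}^{n-1}e_i3^{ik}.$$
Modulo $q-1$, the powers $3^{ik}$ are $1,3,\dots,3^{n-1}$ in some order, and rotating $e$ by one place multiplies $[e]$ by $3^k$. Let $\mathbf 1=(1,\dots,1)$ and $\mathbf 2=(2,\dots,2)$, so that $[\mathbf 1]\equiv(q-1)/2\pmod{q-1}$. Let $e^*$ be the vector with
$$e^*_0=5,\qquad e^*_w=1,\qquad e^*_i=2\ \mbox{ for }i\neq0,w.$$

\begin{lemma}\label{lem_carry}
Let $e$ be a nonzero vector with $[e]\equiv0\pmod{q-1}$. Then $|e|\geq2n$. If $|e|=2n$, then $e=\mathbf 2$. If $|e|=2n+2$, then $e$ is a rotation of $e^*$.
\end{lemma}
{\bf Proof. }If some $e_i\geq3$, perform a carry: subtract 3 from $e_i$ and add 1 to $e_{i+w}$. Since $3^{wk}\equiv3\pmod{q-1}$, this preserves $[e]$ modulo $q-1$. It lowers $|e|$ by 2 and leaves $e$ nonzero. After some number $c\geq0$ of carries, all entries are at most 2. They are then the ternary digits of a multiple of $q-1$ between $1$ and $q-1$, so they all equal 2. Hence $|e|=2n+2c$. If $c=0$, then $e=\mathbf 2$. If $c=1$, undoing the carry gives a rotation of $e^*$.\done

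\subsection{Teichm\"uller Lifts and the Binomial Expansion}

Let $\Z_3$ be the ring of $3$-adic integers and $R$ its unramified extension of degree $n$, so that $R/3R=\F_q$. Each $x\in\F_q$ has a unique lift $\tilde x\in R$ with $\tilde x^q=\tilde x$, and the map $x\mapsto\tilde x$ is multiplicative. The sum $\sum_{i=0}^{n-1}\tilde x^{3^{ik}}$ lies in $\Z_3$ and reduces to $Tr(x)$ modulo 3. For an integer $E>0$, summing a geometric series gives
\begin{equation}\label{eqn_orth}
\sum_{x\in\F_q}\tilde x^E=\begin{cases}q-1,&\mbox{if }(q-1)\mid E,\\0,&\mbox{otherwise.}\end{cases}
\end{equation}

Put $\pi=\omega-1$. Then $\pi^2=-3\omega$ and $\pi\omega=-\sqrt{-3}$. For $t\in\Z_3$, the power $\omega^t$ is defined by the residue of $t$ modulo 3. We have $\binom tr\in\Z_3$, and in $\Z_3[\omega]$,
\begin{equation}\label{eqn_binom}
\omega^t\equiv\sum_{r=0}^{n+1}\binom tr\pi^r\pmod{\pi^{n+2}}.
\end{equation}
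Both statements hold for positive integers $t$, and hence for all $t\in\Z_3$ by continuity.

\section{The General Case}\label{sec_general}

\subsection{The Sets $U$ and $V$}

Let
$$I=\begin{cases}\{0,\dots,w-1\},&\mbox{if $\kappa$ is even},\\ \{w,\dots,n-1\},&\mbox{if $\kappa$ is odd},\end{cases}\qquad m=|I|.$$
Let $J$ be the set of vectors $j$ such that

1) $j_i\in\{0,2\}$ for $i\in I$, and $j_i=1$ for $i\notin I$;

2) $j_{w-1}+j_w=1$, and no two adjacent entries both equal 2.

\noindent The equation in 2) forces a 0 at one end of $I$. The other $m-1$ entries on $I$ form an arbitrary word in 0 and 2 with no adjacent 2's. Splitting such words by their last letter gives the Fibonacci recurrence, so $|J|=F_{m+1}$. We divide $J$ into
$$U=\{j\in J: j_{n-1}+j_0=1\},\qquad V=\{j\in J: j_{n-1}+j_0=3\},$$
and write $N_2(j)$ for the number of entries of $j$ equal to 2. For $a\in\F_q^*$, define
\begin{equation}\label{eqn_g}
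\begin{split}
g(x)={}&\sum_{j\in U}Tr\left((-1)^{N_2(j)+1}\eta(a)a^{[j]}x^{-d[j]}\right)\\
&+\sum_{j\in V}Tr\left((-1)^{N_2(j)}\eta(a)a^{[j]}x^{-d[j]}\right),
\end{split}
\end{equation}
where $x^{-d[j]}$ is read as 0 at $x=0$.

\begin{remark}\label{rem_same}
This is exactly the function of \cite[Theorem 6]{HYT17}. Our entry $j_i$ is the ternary digit called $j_{ik}$ there. Our pair $(U,V)$ is their $(U_0,V_0)$ for even $\kappa$, and their $(U_1,V_1)$ for odd $\kappa$. They choose between the two cases, for $k<n$, by the parity of
$$|\mathcal A\cap\{n-k,\dots,n-1\}|,\quad\mbox{where }\mathcal A=\{ik\bmod n: 0\leq i<w\},$$
and they leave the value of this number as an open problem. It equals $\kappa$. Indeed, $\lfloor(i+1)k/n\rfloor-\lfloor ik/n\rfloor$ is 1 if $(ik\bmod n)\geq n-k$, and is 0 otherwise. The sum of these differences over $0\leq i<w$ is $\lfloor wk/n\rfloor=\kappa$.
\end{remark}

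\subsection{Admissible Pairs}

Call a pair of vectors $(j,l)$ {\em admissible} if $d[j]+[l]\equiv0\pmod{q-1}$, and call $|j|+|l|$ its {\em size}. Rotating $j$ and $l$ together preserves admissibility.

\begin{lemma}\label{lem_pairs}
1) No admissible pair has size $r$ with $0<r<n$. The only one of size $n$ is $(\mathbf 1,0)$.

2) The admissible pairs of size $n+1$ are listed, without repetition, by the $n$ rotations of each of the pairs $(j,l)$ with
$$j\in J,\qquad l_i=(e^*_i-j_{i-1}-j_i)/2.$$
For these pairs, $l_i\leq1$ if $i\neq0$, while $l_0=2$ if $j\in U$ and $l_0=1$ if $j\in V$.
\end{lemma}
{\bf Proof. }To a pair $(j,l)$ of size $r>0$, attach the vector $e$ given by
$$e_i=j_{i-1}+j_i+2l_i.$$
Then $|e|=2r$, and $2d=3^k+1$ gives
$$2(d[j]+[l])=[e]+j_{n-1}(q^k-1).$$
Since $q-1$ is even, $q^t\equiv1+t(q-1)\pmod{2(q-1)}$ for all $t\geq0$. As $k$ is odd, the pair is therefore admissible if and only if
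\begin{equation}\label{eqn_adm}
[e]\equiv j_{n-1}(q-1)\pmod{2(q-1)}.
\end{equation}
In that case Lemma \ref{lem_carry} applies to $e$, and so $r\geq n$. To use (\ref{eqn_adm}), we record that modulo $2(q-1)$,
\begin{equation}\label{eqn_values}
[\mathbf 2]=2[\mathbf 1]\equiv q-1,\qquad [e^*]=[\mathbf 2]+3-3q^\kappa\equiv(1+\kappa)(q-1).
\end{equation}

1) If $r=n$, then $e=\mathbf 2$, so all the $j_i$ have the same parity. By (\ref{eqn_adm}) and (\ref{eqn_values}), they are odd. This forces $(j,l)=(\mathbf 1,0)$, which is indeed admissible.

2) If $r=n+1$, then exactly one rotation of the pair has $e=e^*$. Given $j$, a vector $l$ with $e=e^*$ exists if and only if
$$j_{i-1}+j_i\equiv e^*_i\pmod 2\quad\mbox{and}\quad j_{i-1}+j_i\leq e^*_i\qquad\mbox{for all }i,$$
and it is then given by the stated formula. By (\ref{eqn_adm}) and (\ref{eqn_values}), the pair is admissible if and only if $j_{n-1}\equiv1+\kappa\pmod2$.

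The congruences say that $j_i$ changes parity exactly at $i=0$ and $i=w$. Together with the condition on $j_{n-1}$, they say that $j_i$ is even on $I$ and odd off $I$. Each $j_i$ occurs in two of the inequalities, and at least one of the two has right side at most 2. So $j_i\in\{0,2\}$ on $I$ and $j_i=1$ off $I$. For such $j$, the inequality at $i=0$ always holds, the one at $i=w$ means $j_{w-1}+j_w=1$, and the others forbid adjacent 2's. Thus the conditions hold exactly when $j\in J$. The claims about $l_i$ follow from its formula.\done

\subsection{The Dual Function}

Fix $a\in\F_q^*$ and $\lambda\in\F_q$. For $x\in\F_q$ and $r\geq1$, put
$$T(x)=\sum_{i=0}^{n-1}\left((\tilde a\tilde x^d)^{3^{ik}}+(\tilde\lambda\tilde x)^{3^{ik}}\right),\qquad M_r=\frac1{r!}\sum_{x\in\F_q}T(x)^r.$$
Then $T(x)$ lies in $\Z_3$ and reduces to $Tr(ax^d+\lambda x)$ modulo 3.

\begin{lemma}\label{lem_moments}
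We have $M_r=0$ for $0<r<n$. Moreover, $M_n$ and $M_{n+1}$ lie in $\Z_3$, and
$$M_n\equiv-\eta(a),\qquad M_{n+1}\equiv-\eta(a)g(\lambda)\pmod3.$$
\end{lemma}
{\bf Proof. }By the multinomial theorem and (\ref{eqn_orth}),
$$M_r=(q-1)\sum_{(j,l)}\frac{\tilde a^{[j]}\tilde\lambda^{[l]}}{\prod_i j_i!\,l_i!},$$
where the sum runs over the admissible pairs of size $r$, and $0^0=1$. The first part of Lemma \ref{lem_pairs} gives $M_r=0$ for $0<r<n$, and $M_n=(q-1)\tilde a^{(q-1)/2}=(q-1)\eta(a)$.

Now let $r=n+1$. By the second part, the denominator is $2^{N_2(j)+1}$ for $j\in U$ and $2^{N_2(j)}$ for $j\in V$. So $M_{n+1}\in\Z_3$, and modulo 3 the denominators become the signs in (\ref{eqn_g}). Modulo 3, the numerators of the $n$ rotations of $(j,l)$ add up to $Tr(a^{[j]}\lambda^{[l]})$. Finally, $[l]$ is positive and congruent to $-d[j]$ modulo $q-1$, so $\lambda^{[l]}=\lambda^{-d[j]}$, also for $\lambda=0$. The sum is therefore congruent to $\eta(a)g(\lambda)$, and $q-1\equiv-1$.\done

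We can now prove the theorem of Hu, Yang and Tang.

\begin{theorem}\label{thm_main}
Let $a\in\F_q^*$ and $f(x)=Tr(ax^d)$. For every $\lambda\in\F_q$,
$$\widehat f(\lambda)=(-1)^{n+1}\eta(a)(\sqrt{-3})^n\omega^{g(\lambda)}.$$
Thus $f$ is weakly regular bent, and its dual is the function $g$ in (\ref{eqn_g}). The number of trace terms in (\ref{eqn_g}) is
$$F_{m+1}=\frac1{\sqrt5}\left(\Big(\frac{1+\sqrt5}2\Big)^{m+1}-\Big(\frac{1-\sqrt5}2\Big)^{m+1}\right),$$
where $m=w$ if $\kappa$ is even, and $m=n-w$ if $\kappa$ is odd.
\end{theorem}
{\bf Proof. }The terms were counted when $J$ was defined. Since $d$ is even, replacing $x$ by $-x$ gives $\widehat f(\lambda)=\sum_x\omega^{T(x)}$. For $r\geq1$, the polynomial
$$\binom tr=\frac{t^r}{r!}-\frac{r-1}2\cdot\frac{t^{r-1}}{(r-1)!}+\cdots$$
has no constant term. Substitute $t=T(x)$ in (\ref{eqn_binom}) and sum over $x$. As $M_1,\dots,M_{n-1}$ vanish, we get
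$$\widehat f(\lambda)\equiv q+\pi^nM_n+\pi^{n+1}\left(M_{n+1}-\frac n2M_n\right)\pmod{\pi^{n+2}}.$$
Here $\pi^{n+2}$ divides both $q$ and $3\pi^n$, and $-n/2\equiv n\pmod3$. Regard $g(\lambda)$ as an integer in $\{0,1,2\}$. By Lemma \ref{lem_moments},
$$\widehat f(\lambda)\equiv-\eta(a)\pi^n\big(1+(n+g(\lambda))\pi\big)\equiv-\eta(a)\pi^n\omega^{n+g(\lambda)}\pmod{\pi^{n+2}}.$$
Both ends lie in $\Z[\omega]$, and $\Z[\omega]/(\pi^{n+2})=\Z_3[\omega]/(\pi^{n+2})$. Therefore
$$\widehat f(\lambda)=-\eta(a)(\pi\omega)^n\omega^{g(\lambda)}u_\lambda\quad\mbox{with }u_\lambda\in1+3\Z[\omega].$$
A nonzero element of $\Z[\omega]$ has absolute value at least 1, so either $u_\lambda=1$ or $|u_\lambda|\geq2$. Since $\pi\omega=-\sqrt{-3}$, Parseval's identity reads $\sum_{\lambda\in\F_q}|u_\lambda|^2=q$. Hence every $u_\lambda$ equals 1.\done

\begin{example}\label{example_1}
For $(n,k)=(4,3)$ we have $d=14$, $w=3$, $\kappa=2$ and $e^*=(5,2,2,1)$. Here $U=\{(0,0,0,1),(0,2,0,1)\}$ and $V=\{(2,0,0,1)\}$. The corresponding vectors $l$ are $(2,1,1,0)$, $(2,0,0,0)$ and $(1,0,1,0)$. The powers $3^{ik}$ are $1,27,9,3$ modulo $80$, so the dual of $Tr(ax^{14})$ over $\F_{81}$ is
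$$g(x)=\eta(a)\,Tr\left(-a^3x^{38}+a^{57}x^2-a^5x^{10}\right).$$
\end{example}

\begin{remark}
As in \cite{HYT17}, the number of trace terms means the number of summands in (\ref{eqn_g}). The formula need not be reduced. In Example \ref{example_1}, we have $(a^5x^{10})^9=\eta(a)a^5x^{10}$, so the last term has trace zero whenever $a$ is a nonsquare.
\end{remark}

The degree of the dual \cite[Theorem 7]{HYT17} follows quickly.

\begin{corollary}\label{cor_degree}
The number $m$ is the unique integer with $0<m<n$ and $mk\equiv\pm1\pmod{2n}$, and $g$ has algebraic degree $m+1$. In particular, $g$ is not quadratic if $1<k<n$.
\end{corollary}
{\bf Proof. }If $\kappa$ is even, then $mk=\kappa n+1$. If $\kappa$ is odd, then $mk=(k-\kappa)n-1$, where $k-\kappa$ is even. This proves the congruence, whose only other solution modulo $2n$ is $2n-m$.

The term of $g$ indexed by $j$ involves $x^{[l]}$, and the entries of $l$ are the ternary digits of this exponent modulo $q-1$. Their sum is $n+1-|j|=m+1-2N_2(j)$. Exactly one $j\in J$ has $N_2(j)=0$, and it lies in $U$. Its vector $l$ has a single entry 2, so the $n$ monomials in its trace are distinct and cannot cancel. Thus the degree is $m+1$. If $1<k<n$, then $k\not\equiv\pm1\pmod{2n}$, and so $m>1$.\done

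\section{Some Special Cases}\label{sec_special}

Let $1<k<n$. The four families of \cite[Section 4]{HYT17} are listed below, with $k<n-1$ in the last two rows. Each row is checked by substitution in $wk=1+\kappa n$, and Theorem \ref{thm_main} then gives the dual with $F_{m+1}$ trace terms.
$$\begin{array}{l|c|c|l}
\mbox{condition}&w&\kappa&m\\ \hline
sk=n+1&s&1&n-s\\
sk=n-1&n-s&k-1&n-s\\
s(n-k)=n+1&n-s&k-s+1&s\mbox{ for odd }s,\ \ n-s\mbox{ for even }s\\
s(n-k)=n-1&s&s-1&s\mbox{ for odd }s,\ \ n-s\mbox{ for even }s
\end{array}$$

Corollary \ref{cor_degree} also identifies all parameters with a prescribed number of terms. There are 8 terms exactly when $n>5$ and $5k\equiv\pm1\pmod{2n}$. There are 21 terms exactly when $n>7$ and $7k\equiv\pm1\pmod{2n}$. These conditions include the families $(n,k)=(5t+4,4t+3)$, $(5t+1,4t+1)$, $(7t+6,6t+5)$ and $(7t+1,6t+1)$ of \cite{HYT17}. They also include pairs outside the table, such as $(12,5)$.

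\section{Concluding Remarks}\label{sec_con}

We have derived the Walsh transform of the Coulter-Matthews functions, and with it the formula of Hu, Yang and Tang, from the shape of the single vector $e^*$. Its two odd entries cut the cycle of subscripts into two arcs, the parity of $\kappa=(wk-1)/n$ selects one of them, and the entries equal to 2 produce the Fibonacci count. The closing problem of \cite{HYT17} is answered by the equality $|\mathcal A\cap\{n-k,\dots,n-1\}|=\kappa$ in Remark \ref{rem_same}.

\end{document}
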